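\documentclass[11pt]{amsart}
\numberwithin{equation}{section}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}
\allowdisplaybreaks

\newcommand{\be}{\begin{equation}}
\newcommand{\ee}{\end{equation}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\pa}{\partial}
\newcommand{\eps}{\varepsilon}
\newcommand{\Id}{\mathrm{Id}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\one}{\mathbf{1}}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\dv}{div}

\newtheorem{Theorem}{Theorem}[section]
\newtheorem{proposition}[Theorem]{Proposition}
\newtheorem{lemma}[Theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{remark}[Theorem]{Remark}

\title[Optimal growth of the Morse index]{The optimal growth of the Morse index for entire solutions of the subcritical Lane--Emden equation}
\author{Claude}
\date{Autonomous unpublished manuscript}

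\begin{document}

\begin{abstract}
For $N\ge2$ and $1<p<2^*-1$, we consider solutions of
\[
-\Delta u=|u|^{p-1}u\qquad\text{in }\R^N,
\]
with no assumption on their sign or size. Every nontrivial solution is known to have infinite Morse index. We prove that the least possible growth exponent of the index in $B_R$, as $R\to+\infty$, is exactly
\[
\min\Big\{1,\ N\,\frac{N+2-(N-2)p}{p+3}\Big\},
\]
and that this exponent is attained. We also improve the known $L^\infty$ bounds in terms of the Morse index for the Dirichlet problem.
\end{abstract}

\maketitle

\section{Introduction}

This paper deals with classical solutions of the Lane--Emden equation
\be\label{LE}
-\Delta u=|u|^{p-1}u
\ee
in $\R^N$, or in an open subset of it. We assume that $N\ge2$ and $1<p<2^*-1$, where $2^*-1=(N+2)/(N-2)$ is understood to be $+\infty$ in the plane. Equivalently,
\[
\sigma:=\frac{2(p+1)}{p-1}-N>0 .
\]
The \emph{Morse index} $m(u,\omega)$ of a solution in an open set $\omega$ is the supremum of the dimensions of the subspaces of $C^1_c(\omega)$ on which
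\[
Q_u(\varphi):=\int\big(|\nabla\varphi|^2-p|u|^{p-1}\varphi^2\big)\,dx
\]
is negative definite. We call $u$ \emph{stable} in $\omega$ if $m(u,\omega)=0$. Our main result determines how slowly $m(u,B_R)$ can grow for a nontrivial entire solution.

Entire solutions of \eqref{LE} are the blow-up limits of superlinear elliptic problems, so Liouville theorems for \eqref{LE} translate into a priori estimates. Gidas and Spruck \cite{GiSp} proved that there are no positive entire solutions. Sign-changing ones are abundant, and for them positivity has to be replaced by a different condition. The natural one, which min--max methods supply, is a bound on the Morse index. Bahri and Lions \cite{BaLi} showed that a bounded entire solution of finite index vanishes, and deduced that solutions of the Dirichlet problem with bounded index are uniformly bounded. Farina \cite{Far} removed the boundedness assumption and treated supercritical exponents. Many extensions followed; see \cite{Le} for a recent one.

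These results are qualitative. The first quantitative version is due to Yang \cite{Yan}, who bounded the $L^\infty$ norm of solutions of the Dirichlet problem by a power of the index. His estimate was extended to nonlinearities close to the critical growth in \cite{HHM}, and to higher order operators in \cite{MHY,Mti}. The optimal powers are not identified in these works. At the level of the blow-up limit, the corresponding problem is the following:

\smallskip
\begin{center}
\emph{what is the largest $\gamma_*$ such that every entire solution of \eqref{LE} with $m(u,B_R)=O(R^\gamma)$ for some $\gamma<\gamma_*$ is identically zero?}
\end{center}
\smallskip

\noindent We are not aware of an earlier answer for any $N\ge2$ and any subcritical $p$.

Two families of solutions compete. Radial solutions fill the space, but oscillate more and more slowly at infinity. Periodic chains of bumps with alternating signs keep a fixed wavelength, but stay close to a line. We prove that nothing does better than the best of these two families, and that the optimal one changes at $p=1+4/(N-1)$, that is, at $\sigma=1$.

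\begin{Theorem}\label{thm: main}
Let $N\ge2$, $p\in(1,2^*-1)$, and
\[
\gamma_*:=\begin{cases}
1&\text{if }p\le1+\dfrac4{N-1},\\[2mm]
N\,\dfrac{N+2-(N-2)p}{p+3}&\text{if }p>1+\dfrac4{N-1}.
\end{cases}
\]
\begin{itemize}
\item[($i$)] If $u\in C^2(\R^N)$ solves \eqref{LE} and $m(u,B_R)=O(R^\gamma)$ as $R\to+\infty$ for some $\gamma<\gamma_*$, then $u\equiv0$. When $p>1+4/(N-1)$, it is enough that $m(u,B_R)=o(R^{\gamma_*})$.
\item[($ii$)] There is a bounded entire solution $u\not\equiv0$ with $m(u,B_R)=O(R^{\gamma_*})$.
\end{itemize}
\end{Theorem}

The same method gives a priori bounds. Let
\[
\theta_*:=1+\frac{N-1}{N\sigma}-\sum_{d=1}^{N-1}\frac1{d(d+1)(\sigma+d)} .
\]

\begin{Theorem}\label{thm: bound}
Let $N\ge2$, $p\in(1,2^*-1)$ and $\theta>\theta_*$. There is $C=C(N,p,\theta)$ such that every solution of \eqref{LE} in an open set $\Omega\ne\R^N$ satisfies
\be\label{interior}
|u(x)|^{\frac{p-1}2}\le C\,\frac{(1+m(u,\Omega))^\theta}{\dist(x,\pa\Omega)}\qquad\text{for all }x\in\Omega .
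\ee
If $\Omega$ is smooth and bounded, $u\in C^2(\overline\Omega)$ and $u=0$ on $\pa\Omega$, then
\be\label{global}
\|u\|_{L^\infty(\Omega)}^{\frac{p-1}2}\le C(\Omega,p,\theta)\,(1+m(u,\Omega))^\theta .
\ee
\end{Theorem}

The estimates in \cite{Yan,HHM} apply to much more general nonlinearities. They are obtained by bounding the energy in terms of the index and then iterating elliptic estimates. For the pure power, that route leads at best to $\theta=1+1/\sigma$, which is larger than $\theta_*$; see Remark \ref{rem: energy}. For instance, when $N=p=3$ the two values are $2$ and $49/36$. In the other direction, Theorem \ref{thm: main}-($ii$) shows that \eqref{interior} is false for $\theta<1/\gamma_*$. One has $\theta_*-1/\gamma_*<1$, and $\gamma_*\theta_*\to1$ both as $p\to1$ and as $p\to2^*-1$.

The nonexistence part of Theorem \ref{thm: main} is the difficult one, and occupies Section \ref{sec: non}. The Pohozaev identity forces the energy to grow at a certain rate. If the index is small compared with the energy, then the energy is concentrated on a thin set. On such a set the stress-energy tensor, being divergence-free, behaves like a matrix field of low rank, and for low rank the Pohozaev identity gives a faster rate. Repeating the argument, we lower the rank one unit at a time until we reach a contradiction. The link between rank and dimension goes back to \cite{DeRi,ADHR}. The version we need, Proposition \ref{prop: thin}, builds on the heat flow method of \cite{DGPR}; a comparison is given in Remark \ref{rem: heat}. The examples are in Section \ref{sec: opt}, and Theorem \ref{thm: bound} is proved in Section \ref{sec: bound}.

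\begin{remark}
Three related questions are not settled here.

\emph{(i) The endpoint.} For $p\le1+4/(N-1)$ we determine the exponent, but we do not know whether $m(u,B_R)=o(R)$ already implies $u\equiv0$.

\emph{(ii) The best exponent in \eqref{interior}.} It lies between $1/\gamma_*$ and $\theta_*$. A bound on the index in a single ball does not exclude that the energy is carried by sets of different dimensions at different scales. We do not know whether such solutions exist.

\emph{(iii) Other nonlinearities.} Our proof uses the homogeneity of \eqref{LE}, and we have not tried to cover the class considered in \cite{Yan,HHM}.
\end{remark}

The letters $c$ and $C$ stand for positive constants whose value is not fixed. Unless we say otherwise, they depend only on $N$ and $p$. Matrices carry the Frobenius norm and scalar product $A:B$, and their divergence is taken row by row.

\section{Proof of Theorem \ref{thm: main} - nonexistence}\label{sec: non}

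Let $\alpha:=2/(p-1)$ and $q:=2\alpha+2=\alpha(p+1)$, so that $\sigma=q-N$. For $d=1,\dots,N$ we set
\be\label{exponents}
b_d:=\frac{\sigma}{\sigma+d-1}\le1,\qquad\gamma_d:=d\,b_d,\qquad\text{so that}\quad\sigma+b_d=\gamma_d\Big(1+\frac\sigma d\Big).
\ee
We have $\gamma_1=1$ and $b_N=(N+2-(N-2)p)/(p+3)$. The sequence $\gamma_d$ is nondecreasing if $\sigma\ge1$ and strictly decreasing if $\sigma<1$. Hence $\gamma_*=\min_d\gamma_d$.

Fix a smooth nonincreasing function $\phi$, equal to $1$ on $[0,1]$ and to $0$ on $[2,+\infty)$. Write $\phi_R(x):=\phi(|x|/R)$, and define
\[
e:=|\nabla u|^2+|u|^{p+1},\qquad M(R)=M_u(R):=R^\sigma\int\phi_R|\nabla u|^2\,dx .
\]
The function $R^{-\sigma}M(R)$ is nondecreasing. Moreover, $u_R(x):=R^\alpha u(Rx)$ is again a solution, with $M_{u_R}(r)=M_u(Rr)$ and $m(u_R,B_r)=m(u,B_{Rr})$. Everything rests on the following three estimates.

\begin{proposition}\label{prop: growth}
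Let $u$ solve \eqref{LE} in $B_{32R}$, with $K:=1+m(u,B_{32R})<+\infty$.
\begin{itemize}
\item[($a$)] $M(R)\le CK^{1+\sigma}$.
\item[($b$)] If $M(R)\ge1$, then for at least one $\lambda\in\{2,16\}$
\[
M(\lambda R)\ge\lambda^{\sigma+b_N}\big(1-CM(R)^{-2/q}\big)M(R).
\]
\item[($c$)] Let $1\le d\le N-1$ and $0<\beta<b_d$. Let $0<D<d+1$; if $d=N-1$, the value $D=N$ is also allowed. There is $C_*=C_*(N,p,d,\beta,D)$ such that, if $M(R)\ge C_*K^{1+\sigma/D}$, then for at least one $\lambda\in\{2,16\}$
\be\label{gain}
M(\lambda R)\ge\lambda^{\sigma+\beta}M(R).
\ee
\end{itemize}
\end{proposition}

Let us first show that Theorem \ref{thm: main}-($i$) follows. In this argument the constants may depend on $u$. Suppose that $u\not\equiv0$, and let $K(R):=1+m(u,B_{32R})$. Under either assumption of the theorem,
\be\label{hyp}
K(R)=o(R^{\gamma_N})\quad\text{and}\quad K(R)=O(R^\gamma)\ \text{ for some }\gamma<\min\{\gamma_1,\dots,\gamma_{N-1}\}.
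\ee
Since $u$ is not constant, $M(R)\ge cR^\sigma$ for large $R$. Starting from a large $R_1$, define $R_{n+1}=\lambda_nR_n$, with $\lambda_n$ given by ($b$) at $R=R_n$. The radii grow geometrically, so $\prod_n(1-CM(R_n)^{-2/q})>0$. By the monotonicity of $R^{-\sigma}M(R)$, we obtain
\[
M(R)\ge cR^{\sigma+b_N}=cR^{\gamma_N(1+\sigma/N)}\qquad\text{for large }R .
\]
We claim that, for $d=N-1,\dots,1$,
\be\label{claim}
M(R)\ge c_\beta R^{\sigma+\beta}\qquad\text{for every }\beta<b_d\text{ and all large }R .
\ee
By the same iteration, it suffices to check that the assumption of ($c$) holds for all large $R$. For $d=N-1$ it does, with $D=N$, by the previous estimate and the first part of \eqref{hyp}. Let now $d\le N-2$, and suppose that \eqref{claim} holds for $d+1$. By \eqref{exponents} and \eqref{hyp}, we have $\gamma(1+\sigma/D)<\sigma+b_{d+1}$ for some $D<d+1$. Hence $M(R)/K(R)^{1+\sigma/D}\to+\infty$, and the claim is proved. Finally, $b_1=1$ and $\gamma<1$, so \eqref{claim} with $d=1$ contradicts ($a$).

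It remains to prove Proposition \ref{prop: growth}. By scaling, we take $R=1$.

\subsection{The stress-energy tensor}
For a solution $u$, let
\[
\Lambda:=|\nabla u|^2-|u|^{p+1},\qquad P:=\nabla u\otimes\nabla u-\frac1q|\nabla u|^2\,\Id,\qquad T:=P-\frac{\Lambda}{p+1}\,\Id .
\]
Since $\frac1q=\frac12-\frac1{p+1}$, the field $T$ is the usual stress-energy tensor. The equation gives
\be\label{identities}
\dv T=0,\qquad\Lambda=\dv(u\nabla u)=\frac12\Delta(u^2).
\ee
We have $\tr P=\frac\sigma q|\nabla u|^2$. Therefore $P$ takes values in the closed convex cone
\[
\cK_\sigma:=\Big\{A\in\R^{N\times N}:\ A=A^T,\ \ A+\frac{\tr A}{\sigma}\,\Id\ge0\Big\}.
\]
The exponents $b_d$ come from the following observation.

\begin{lemma}\label{lem: algebra}
If $A\in\cK_\sigma$ has rank at most $d$, then $b_d\,A\xi\cdot\xi\le\tr A$ for every unit vector $\xi$.
\end{lemma}
\begin{proof}
Taking the trace in the definition of $\cK_\sigma$, we see that $\tr A\ge0$. So we may assume that the largest eigenvalue $\lambda$ is positive. At most $d-1$ of the other eigenvalues are nonzero, and each of them is at least $-\tr A/\sigma$. Thus $\lambda\le(1+(d-1)/\sigma)\tr A=\tr A/b_d$.
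\end{proof}

We shall test $T$ against the vector fields $\phi_rx$, with $1\le r\le2$. With $\hat x:=x/|x|$ and $\psi_r:=r\,\pa_r\phi_r\ge0$, we have
\be\label{test field}
\nabla(\phi_rx)=\phi_r\,\Id-\psi_r\,\hat x\otimes\hat x .
\ee

\subsection{Stability, and the estimates ($a$) and ($b$)}
The first lemma is well known; compare \cite{BaLi,Far}.

\begin{lemma}\label{lem: local}
Let $u$ solve \eqref{LE} in $B_r$.
\begin{itemize}
\item[($i$)] $\int_{B_{r/2}}|u|^{p+1}\le C\int_{B_r}|\nabla u|^2+Cr^{-\sigma}$.
\item[($ii$)] If $r^\sigma\int_{B_r}|\nabla u|^2\le L$, then $e(0)\le C(N,p,L)\,r^{-q}$.
\item[($iii$)] If $u$ is stable in $B_r$, then $e(0)\le Cr^{-q}$.
\end{itemize}
\end{lemma}
\begin{proof}
Let $r=1$ and $\xi:=\chi^{q/2}$, where $\chi\in C_c^\infty(B_1;[0,1])$ equals $1$ on $B_{1/2}$. Then $|\Delta\xi^2|+|\nabla\xi|^2\le C\chi^{q-2}=C\xi^{4/(p+1)}$. By Young's inequality,
\[
\int u^2\big(|\Delta\xi^2|+|\nabla\xi|^2\big)\le\eps\int|u|^{p+1}\xi^2+C_\eps\qquad\text{for every }\eps>0 .
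\]
Point ($i$) follows from $\int\Lambda\xi^2=\frac12\int u^2\Delta\xi^2$. If $u$ is stable, then
\[
0\le Q_u(u\xi)=\int u^2|\nabla\xi|^2-(p-1)\int|u|^{p+1}\xi^2 .
\]
So, in both ($ii$) and ($iii$), $u$ is bounded in $L^{p+1}(B_{1/2})$. This means that the potential $|u|^{p-1}$ is bounded in $L^{q/2}(B_{1/2})$, with $q/2>N/2$. The De Giorgi--Moser estimate \cite[Theorem 4.1]{HaLi} bounds $u$ in $B_{1/4}$, and the interior gradient estimate bounds $\nabla u(0)$.
\end{proof}

From now on $u$ solves \eqref{LE} in $B_{32}$, and $K=1+m(u,B_{32})$. As in the theory of minimal hypersurfaces (see e.g.\ \cite{Son}), we use the \emph{stability radius}
\[
s(x):=\sup\{r\in(0,1]:\ u\text{ is stable in }B_r(x)\},\qquad x\in B_8 .
\]
It is positive and $1$-Lipschitz, and $e\le Cs^{-q}$ by Lemma \ref{lem: local}-($iii$).

\begin{lemma}\label{lem: cover}
For every $\ell\in(0,1]$, the set $\{s<\ell\}$ can be covered by $K$ balls of radius $2\ell$, and
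\be\label{background}
\int_{\{s\ge\ell\}}e\,dx\le CK\ell^{-\sigma}.
\ee
\end{lemma}
\begin{proof}
If $s(x)<\ell$, then $u$ is not stable in $B_\ell(x)$. The index is superadditive on disjoint sets, so a maximal disjoint family of such balls has fewer than $K$ elements. Doubling their radii gives the cover. It follows that $|\{s<\ell\}|\le CK\ell^N$, and this bound is trivial for $\ell>1$. Therefore
\[
\int_{\{s\ge\ell\}}s^{-q}\,dx\le\sum_{i\ge0}(2^i\ell)^{-q}\,|\{s<2^{i+1}\ell\}|\le CK\sum_{i\ge0}(2^i\ell)^{-\sigma}.\qedhere
\]
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop: growth}-($a$)]
Let $2<r<3$. By \eqref{identities},
\[
\int_{B_r}\Big(\frac\sigma q|\nabla u|^2-\frac N{p+1}\Lambda\Big)=r\int_{\pa B_r}T\hat x\cdot\hat x,\qquad\int_{B_r}\Lambda=\int_{\pa B_r}u\,\nabla u\cdot\hat x .
\]
Since $e=2|\nabla u|^2-\Lambda$ and $|u||\nabla u|\le e+1$, these identities give
\be\label{poho}
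\int_{B_r}e\le C\int_{\pa B_r}(e+1).
\ee
Take $\ell=1/(8K)$ in Lemma \ref{lem: cover}. The radii $r\in(2,3)$ for which $\pa B_r$ meets one of the covering balls have measure at most $4K\ell=1/2$. Integrating \eqref{poho} over the other radii and using \eqref{background}, we find $M(1)\le\int_{B_2}e\le CK^{1+\sigma}$.
\end{proof}

In ($b$) and ($c$) there is nothing to prove if $M(16)\ge16^{\sigma+1}M(1)$. In the opposite case, if $M(1)\ge1$, Lemma \ref{lem: local}-($i$) and H\"older's inequality give
\be\label{doubling}
\int_{B_8}e\le CM(1),\qquad\int_{B_8}u^2\le CM(1)^{\frac2{p+1}}=CM(1)^{1-\frac2q}.
\ee

\begin{proof}[Proof of Proposition \ref{prop: growth}-($b$)]
We may assume \eqref{doubling}. For $1\le r\le2$, by \eqref{identities} and \eqref{test field},
\[
\int\phi_r\tr P-\int\psi_r\,P\hat x\cdot\hat x=\frac1{2(p+1)}\int u^2\,\Delta\dv(\phi_rx)\le CM(1)^{1-\frac2q}.
\]
Let $\mathcal E(r):=\int\phi_r\tr P=\frac\sigma qr^{-\sigma}M(r)$, so that $r\mathcal E'(r)=\int\psi_r\tr P$. Lemma \ref{lem: algebra} with $d=N$ yields
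\[
r\mathcal E'(r)\ge b_N\mathcal E(r)-CM(1)^{1-2/q}.
\]
Integrating from $1$ to $2$, we obtain ($b$) with $\lambda=2$.
\end{proof}

\subsection{Matrix fields concentrated on thin sets}
Lemma \ref{lem: algebra} gives more than we have just used whenever the rank is less than $N$. The next statement does not involve the equation. It says that a linear inequality valid for matrices of rank at most $d$ remains valid, on average, for fields concentrated on sets of dimension less than $d+1$.

\begin{proposition}\label{prop: thin}
Let $d$ and $D$ be as in Proposition \ref{prop: growth}-($c$). Let $\cK\subset\R^{N\times N}$ be a closed convex cone, and let $H\in\R^{N\times N}$ satisfy
\[
H:A\le0\qquad\text{for every }A\in\cK\text{ of rank at most }d .
\]
Let $S_j\in C^1_c(\R^N;\R^{N\times N})$, and let $E_j$ be a union of $k_j\ge1$ balls of radius $r_j$. Assume that $\int(|S_j|+|\dv S_j|)$ is bounded, and that
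\[
k_jr_j^D\to0,\qquad\int_{\R^N}\dist(S_j,\cK)\to0,\qquad\int_{\R^N\setminus E_j}|S_j|\to0 .
\]
Then $\limsup_{j}\int H:S_j\le0$.
\end{proposition}

\begin{remark}\label{rem: heat}
De Philippis, Gennaioli, Pigati and Rindler \cite{DGPR} estimate, on $m$-dimensional sets, measures whose polar lies in a compact convex set of matrices of rank at least $m$. They follow the entropy along the heat flow, developing a method of Gennaioli and Rindler. Step 3 below, which splits the Fisher information by a spectral cut-off and uses the semiconvexity of the logarithm of a heat extension, is as in \cite[Section 3]{DGPR}. Their theorem does not apply here, since $\cK_\sigma$ contains matrices of every rank and the constraint holds only approximately. We therefore insert a convex weight which selects the part of high rank, and we replace the entropy by a power of the density. For powers of heat extensions in related problems, see \cite{Sto}.
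\end{remark}

\begin{proof}[Proof of Proposition \ref{prop: thin}]
Suppose that the conclusion fails. We pass to a subsequence, normalize, and omit the index $j$. Thus we may assume that $|H|=1$ and
\[
\rho:=|S|+|\dv S|\quad\text{satisfies}\quad\int\rho=1,\qquad\int H:S\ge4\eta,
\]
with $\eta\in(0,1)$ independent of $j$. In this proof the constants may depend on $\eta$, $\cK$ and $H$, but not on $j$, nor on the parameters $t$ and $\mu$ introduced below.

\medskip
\noindent\textbf{Step 1) The weight.} There are $L,\kappa>0$ with the following property: if $|A|\le1$ and $H:A-L\dist(A,\cK)\ge\eta$, then at least $d+1$ singular values of $A$ are not smaller than $\kappa$. Otherwise, letting $L\to+\infty$ and $\kappa\to0$, we would find $A\in\cK$ of rank at most $d$ with $H:A\ge\eta$. Define
\[
h:=H:S-L\dist(S,\cK)-|S|\one_{\R^N\setminus E}.
\]
Then $|h|\le C\rho$ and $h\le|S|\one_E$. For $j$ large we also have $\int h\ge3\eta$.

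A subscript $t>0$ denotes convolution with the heat kernel at time $t$. Let
\[
f:=\log\rho_t,\qquad A:=\frac{S_t}{\rho_t},\qquad z:=\frac{h_t}{\rho_t},\qquad w:=z-2\eta+\eta|A|^2,\qquad\Phi:=w_+^3 .
\]
We have $|A|\le1$. Since $\dist(\cdot,\cK)$ is convex and positively $1$-homogeneous, Jensen's inequality gives $z\le H:A-L\dist(A,\cK)\le1$. Hence $w\le z-\eta\le1$. At the points where $\Phi>0$ we have $z>\eta$, and therefore
\be\label{on support}
A\text{ has at least $d+1$ singular values }\ge\kappa,\qquad\eta\rho_t\le(|S|\one_E)_t .
\ee

Both $z$ and the entries of $A$ are quotients of a solution of the heat equation by $\rho_t$. So they are annihilated by $\mathcal L:=\pa_t-\Delta-2\nabla f\cdot\nabla$. By the chain rule,
\[
\mathcal L\Phi=-6\cD,\qquad\text{where}\quad\cD:=\eta\,w_+^2|\nabla A|^2+w_+|\nabla w|^2 .
\]
As $w\le1$, we also have
\be\label{dissipation}
\Phi|\nabla A|^2\le\cD/\eta,\qquad|\nabla\Phi|\le3\sqrt{\Phi\cD}.
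\ee

\medskip
\noindent\textbf{Step 2) A differential inequality.} For $\mu\in(0,1/2]$ to be chosen, let $W:=\rho_t^{1-\mu}$ and
\[
J(t):=\int W\Phi,\qquad F(t):=\int W\Phi|\nabla f|^2,\qquad G(t):=\int W\cD .
\]
Since $\rho$ has compact support, $W$ has Gaussian decay in $x$, while the derivatives of $f$, $A$ and $z$ grow at most polynomially. Both facts hold locally uniformly in $t>0$, and they justify the computations below. We have
\[
\nabla W=(1-\mu)W\nabla f,\qquad\pa_tW=\Delta W+\mu(1-\mu)W|\nabla f|^2 .
\]
Integrating by parts and using \eqref{dissipation}, we obtain
\be\label{J'}
\begin{split}
J'&=\mu(1-\mu)F+2\mu\int W\,\nabla f\cdot\nabla\Phi-6G\\
&\le\mu\big((1-\mu)F+6\sqrt{FG}\big)-6G .
\end{split}
\ee

\medskip
\noindent\textbf{Step 3) Estimate of $F$.} Take a smooth $\vartheta:\R\to[0,1]$, equal to $1$ on $[0,\kappa^2/2]$ and to $0$ on $[\kappa^2,+\infty)$, and let $\Pi:=\vartheta(A^TA)$. Then
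\[
0\le\Pi\le\Id,\qquad\Id-\Pi\le2\kappa^{-2}A^TA,\qquad|\nabla\Pi|\le C|\nabla A| .
\]
By \eqref{on support}, $\tr\Pi\le n:=N-d-1$ wherever $\Phi>0$.

We have $\dv A+A\nabla f=(\dv S)_t/\rho_t$, and the right hand side has norm at most $1$. Hence $|A\nabla f|\le1+C|\nabla A|$, and \eqref{dissipation} gives
\[
\int W\Phi\,(\Id-\Pi)\nabla f\cdot\nabla f\le C(J+G).
\]
For the other directions we use that $\nabla^2f\ge-\Id/(2t)$. This holds because $\rho_t(x)\exp(|x|^2/4t)$ is a positive superposition of exponentials of linear functions, and so is log-convex. Moreover, $|\dv(\Phi\Pi)|\le C\sqrt{\Phi\cD}$ by \eqref{dissipation}. Therefore
\begin{align*}
(1-\mu)\int W\Phi\,\Pi\nabla f\cdot\nabla f&=\int\Phi\,\Pi\nabla f\cdot\nabla W\\
&=-\int W\Phi\,\Pi:\nabla^2f-\int W\dv(\Phi\Pi)\cdot\nabla f\\
&\le\frac n{2t}J+C\sqrt{FG}.
\end{align*}
Altogether, $(1-\mu)F\le\frac n{2t}J+C(J+G+\sqrt{FG})$. By Young's inequality, for every $\eps>0$,
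\be\label{fisher}
(1-\mu)F+6\sqrt{FG}\le(1+\eps)\frac n{2t}J+C_\eps(J+G).
\ee

\medskip
\noindent\textbf{Step 4) Comparison of the scales $1$ and $r$.} By the assumption on $D$, either $n<N-D$ or $n=N-D=0$. So we can fix $\eps>0$ with $(1+\eps)n\le N-D$, and then $\mu$ with $\mu C_\eps\le1$. From \eqref{J'} and \eqref{fisher},
\[
J'\le\Big(\frac{\mu(N-D)}{2t}+1\Big)J .
\]
For $j$ large we have $r\le1$, and integration over $[r^2,1]$ gives
\be\label{two scales}
J(1)\le Cr^{-\mu(N-D)}J(r^2).
\ee

Split $E$ into $k$ disjoint sets $E^i\subset\overline{B_r(x_i)}$, and let $m_i:=\int_{E^i}|S|$. Then $\sum_im_i\le1$, and
\[
(|S|\one_{E^i})_{r^2}(x)\le Cm_ir^{-N}\exp\big(-|x-x_i|^2/8r^2\big).
\]
We use \eqref{on support}, the bound $\Phi\le1$, the subadditivity of $y\mapsto y^{1-\mu}$ and H\"older's inequality. They give
\[
J(r^2)\le C\sum_i\int\big((|S|\one_{E^i})_{r^2}\big)^{1-\mu}\le Cr^{N\mu}\sum_im_i^{1-\mu}\le Ck^\mu r^{N\mu}.
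\]
Thus \eqref{two scales} yields $J(1)\le C(kr^D)^\mu\to0$.

On the other hand, $\rho_1$ is a probability density with $\rho_1\le1$. So $W\ge\rho_1$ at $t=1$, and by Jensen's inequality
\[
J(1)\ge\int\rho_1w_+^3\ge\Big(\int\rho_1w\Big)_+^3\ge\Big(\int h-2\eta\Big)^3\ge\eta^3 .
\]
This is a contradiction.
\end{proof}

\subsection{The estimate ($c$)}
Suppose that ($c$) is false. Then there are solutions $u_j$ in $B_{32}$ for which \eqref{gain} fails, with $R=1$, for both values of $\lambda$, while
\[
\eps_j:=\frac{K_j^{1+\sigma/D}}{M_j}\to0,\qquad\text{where }K_j:=1+m(u_j,B_{32}),\quad M_j:=M_{u_j}(1).
\]
In particular $M_j\to+\infty$, and \eqref{doubling} holds for large $j$. We omit the index $j$ when no confusion is possible.

\medskip
\noindent\textbf{Step 1) The stress is concentrated on a thin set.} Define $\ell$ and $r$ by
\[
K\ell^{-\sigma}=\eps_j^{1/2}M_j,\qquad r:=\eps_j^{-1/(4\sigma)}\ell .
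\]
Then $Kr^D=\eps_j^{D/(4\sigma)}\to0$, and therefore $r\to0$. Also, $\ell/r\to0$.

Let $\varphi_r$ be a standard nonnegative mollifier supported in $B_r$, and let $\widetilde T:=T*\varphi_r$ in $B_6$. This field is divergence-free, and $\int_{B_6}|\widetilde T|\le CM_j$. Let $E$ be the union of the balls of radius $3r$ concentric with the $K$ balls of Lemma \ref{lem: cover}. If $x\in B_6\setminus E$ and $j$ is large, then $s\ge\ell$ in $B_r(x)$. So, by \eqref{background},
\be\label{thin}
\int_{B_6\setminus E}|\widetilde T|\le CK\ell^{-\sigma}=o(M_j).
\ee

\medskip
\noindent\textbf{Step 2) The stress is close to the cone.} By convexity, $P*\varphi_r\in\cK_\sigma$. Hence $\dist(\widetilde T,\cK_\sigma)\le C|\Lambda*\varphi_r|$.

Let $\zeta:=\min\{1,(2-s/\ell)_+\}$. This function equals $1$ on $\{s\le\ell\}$, vanishes on $\{s\ge2\ell\}$, and satisfies $|\nabla\zeta|\le1/\ell$. By \eqref{identities},
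\[
\Lambda=\dv Y+Z,\qquad Y:=\zeta u\nabla u,\qquad Z:=(1-\zeta)\Lambda-u\nabla u\cdot\nabla\zeta .
\]
Distinguishing the cases $|u|\ge\ell^{-\alpha}$ and $|u|<\ell^{-\alpha}$, we see that $\ell^{-2}u^2\le|u|^{p+1}+\ell^{-q}$. Consequently $|u||\nabla u|\le\ell(e+\ell^{-q})$. Recall that $|\{s<2\ell\}|\le CK\ell^N$, and note that $\nabla\zeta=0$ a.e.\ outside $\{\ell<s<2\ell\}$. Using \eqref{doubling} and \eqref{background}, we obtain
\[
\int_{B_8}|Y|\le C\ell(M_j+K\ell^{-\sigma})\le C\ell M_j,\qquad\int_{B_8}|Z|\le CK\ell^{-\sigma}.
\]
It follows that
\be\label{near cone}
\int_{B_6}\dist(\widetilde T,\cK_\sigma)\le C\Big(\frac\ell r+\eps_j^{1/2}\Big)M_j=o(M_j).
\ee

\medskip
\noindent\textbf{Step 3) Passage to the limit.} Along a subsequence, $P_j/M_j$ converges weakly-$*$ in $B_6$ to a symmetric matrix-valued measure $\mathbf P$. By \eqref{identities} and \eqref{doubling}, $\Lambda_j/M_j\to0$ in the sense of distributions. So $\widetilde T_j/M_j$ also converges to $\mathbf P$ in the sense of distributions, and $\dv\mathbf P=0$.

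Fix a unit vector $\xi$ and a nonnegative $\chi\in C_c^\infty(B_6)$. By \eqref{thin}, \eqref{near cone} and Lemma \ref{lem: algebra}, Proposition \ref{prop: thin} applies with
\[
S_j=\chi\widetilde T_j/M_j,\qquad\cK=\cK_\sigma,\qquad H=b_d\,\xi\otimes\xi-\Id .
\]
It gives $\int\chi\,H:d\mathbf P\le0$. Since $\xi$ and $\chi$ are arbitrary, the measure $(\tr\mathbf P)\Id-b_d\mathbf P$ is positive semidefinite.

For $1\le\tau\le2$, let $\mathcal E(\tau):=\int\phi_\tau\,d(\tr\mathbf P)$. Testing $\dv\mathbf P=0$ with $\phi_\tau x$ and recalling \eqref{test field}, we find
\[
b_d\,\mathcal E(\tau)=b_d\int\psi_\tau\,(\hat x\otimes\hat x):d\mathbf P\le\int\psi_\tau\,d(\tr\mathbf P)=\tau\mathcal E'(\tau).
\]
As $\mathcal E(1)=\sigma/q>0$, we conclude that
\[
\lim_{j\to\infty}\frac{M_{u_j}(2)}{M_j}=2^\sigma\,\frac{\mathcal E(2)}{\mathcal E(1)}\ge2^{\sigma+b_d}>2^{\sigma+\beta}.
\]
This contradicts the failure of \eqref{gain} for $\lambda=2$.

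\begin{proof}[Conclusion of the proof of Theorem \ref{thm: main}-($i$)]
All three parts of Proposition \ref{prop: growth} are now proved, and the argument following its statement applies.
\end{proof}

\section{Proof of Theorem \ref{thm: main} - optimality}\label{sec: opt}

Since $\gamma_*=\min\{\gamma_1,\gamma_N\}$, it is enough to give one bounded solution with index $O(R^{\gamma_N})$ and one with index $O(R)$. In both cases we use Neumann bracketing: if $B_R$ is covered, up to a null set, by disjoint open sets, then $m(u,B_R)$ is at most the sum of the indices of $Q_u$ on the $H^1$ spaces of these sets.

\subsection{Radial solutions}
Let $v$ solve
\[
v''+\frac{N-1}rv'+|v|^{p-1}v=0,\qquad v(0)=1,\quad v'(0)=0 .
\]
The quantity $\frac12v'^2+\frac1{p+1}|v|^{p+1}$ is nonincreasing, so $v$ is global and $|v|\le1$.

We need the decay rate of $v$, which is obtained in \cite[Subsection 2.2 and Lemma 2.1]{Soa} by an Emden--Fowler transformation. We recall the argument. Let $b:=b_N$ and $a:=2(N-1)/(p+3)$, so that $a(p-1)=2-2b$. Writing $v(r)=r^{-a}y(t)$ with $t=r^b/b$, one finds
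\[
\ddot y+|y|^{p-1}y+\frac{a(a+2-N)}{b^2t^2}\,y=0 .
\]
The function $\mathcal H:=\frac12\dot y^2+\frac1{p+1}|y|^{p+1}$ satisfies $|\dot{\mathcal H}|\le Ct^{-2}(1+\mathcal H)$. Hence $y$ is bounded for $t\ge1$, and
\[
p|v(r)|^{p-1}\le C(1+r)^{2b-2}.
\]

Consider the annulus $\{2^{i-1}<|x|<2^i\}$, with $i\ge1$. By scaling, the index of $Q_v$ on its $H^1$ space is at most the number of Neumann eigenvalues of $\{1/2<|x|<1\}$ below $C2^{2ib}$. By Weyl's law, this number is at most $C2^{iNb}$. The unit ball contributes a finite amount. Summing over $i$, we get $m(v,B_R)\le CR^{Nb}=CR^{\gamma_N}$ for $R\ge1$.

\subsection{Periodic chains}
Let $\Sigma:=\R^{N-1}\times(0,\pi)$, with points $x=(x',x_N)$. It is classical that \eqref{LE} has a positive solution $U\in H^1_0(\Sigma)$; see \cite{Est,Lio}. One minimizes $\int_\Sigma|\nabla\varphi|^2$ under the constraint $\int_\Sigma|\varphi|^{p+1}=1$. By the Poincar\'e inequality and Lions' lemma, a minimizing sequence has a nonzero weak limit after translations in $x'$. The Brezis--Lieb lemma shows that this limit is a minimizer.

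Repeated odd reflection extends $U$ to an entire solution. By elliptic regularity it is of class $C^2$ and bounded, and it tends to $0$ uniformly as $|x'|\to+\infty$. The function
\[
\overline U(x):=\exp\Big(-\frac{|x'|}4\Big)\cos\Big(\frac{x_N}2-\frac\pi4\Big)
\]
is positive on $\overline\Sigma$, and satisfies $-\Delta\overline U\ge\frac3{16}\overline U$ for $x'\ne0$. For large $|x'|$ we have $-\Delta U\le\frac18U$ in $\Sigma$. The maximum principle gives $U\le C\overline U$ in $\Sigma$, and so
\[
p|U|^{p-1}\le V(x'):=C\exp(-c|x'|)\qquad\text{in }\R^N .
\]

With Neumann conditions on $\pa\Sigma$, the operator $-\Delta-V$ is the direct sum of the operators $-\Delta_{x'}-V+i^2$ on $L^2(\R^{N-1})$, $i=0,1,2,\dots$. Each of them has finitely many negative eigenvalues, because $V$ decays exponentially. There are none when $i^2\ge\sup V$. So $Q_U$ has the same finite index on the $H^1$ space of every slab $\R^{N-1}\times(l\pi,(l+1)\pi)$, $l\in\mathbb Z$. The ball $B_R$ meets at most $R+2$ slabs, and therefore $m(U,B_R)\le CR$ for $R\ge1$. Theorem \ref{thm: main} is proved.

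\begin{remark}\label{rem: energy}
We have $M_U(R)\ge cR^{1+\sigma}$ for large $R$, so the exponent in Proposition \ref{prop: growth}-($a$) cannot be lowered. By scaling, passing from a bound $\mathcal M$ on the energy to a bound on $\|u\|_{L^\infty}^{(p-1)/2}$ through local elliptic estimates costs the power $\mathcal M^{1/\sigma}$. This explains the value $\theta=1+1/\sigma$ mentioned in the introduction.
\end{remark}

\section{Proof of Theorem \ref{thm: bound}}\label{sec: bound}

\subsection{The interior estimate}
We may assume that $K:=1+m(u,\Omega)$ is finite and that $u(x)\ne0$. After a translation and a scaling, $x=0$ and $|u(0)|=1$. We have to show that $R_0:=\dist(0,\pa\Omega)\le CK^\theta$. Here the constants may depend on $\theta$.

Let $D_0:=1$. Choose $D_d\in(d,d+1)$ for $1\le d\le N-1$ and $\beta_d\in(0,b_d)$ for $1\le d\le N$, in such a way that
\[
\theta':=\frac{1+\sigma/D_{N-1}}{\sigma+\beta_N}+\sum_{d=1}^{N-1}\frac{\sigma/D_{d-1}-\sigma/D_d}{\sigma+\beta_d}<\theta .
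\]
This is possible because, as $D_d\to d+1$ and $\beta_d\to b_d$,
\[
\theta'\to\frac{\sigma+N-1}{N\sigma}+\sum_{d=1}^{N-1}\frac{\sigma+d-1}{d(d+1)(\sigma+d)}=\theta_* .
\]
Define the thresholds
\[
\mathcal M_N:=C_1,\qquad\mathcal M_d:=C_1K^{1+\sigma/D_d}\quad(0\le d\le N-1),
\]
so that $\mathcal M_N\le\dots\le\mathcal M_0$. If $C_1$ is large enough, Proposition \ref{prop: growth} gives two facts for every $R\le R_0/32$. First, $M(R)<\mathcal M_0$. Second, if $M(R)\ge\mathcal M_d$ with $1\le d\le N$, then \eqref{gain} holds with $\beta=\beta_d$ for some $\lambda\in\{2,16\}$.

Since $e(0)\ge1$, Lemma \ref{lem: local}-($ii$) provides $R_1=R_1(N,p,C_1)$ such that either $R_0<32R_1$, and we are done, or $M(R_1)\ge C_1$. In the second case we construct radii $R_n$ recursively. As long as $R_n\le R_0/32$, let $d(n)$ be the integer with
\[
\mathcal M_{d(n)}\le M(R_n)<\mathcal M_{d(n)-1},
\]
and let $R_{n+1}:=\lambda_nR_n$, where $\lambda_n$ realizes \eqref{gain} with $\beta=\beta_{d(n)}$.

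The values $M(R_n)$ increase, so the steps with $d(n)=d$ are consecutive. The product of the factors $\lambda_n$ over these steps is at most $16(\mathcal M_{d-1}/\mathcal M_d)^{1/(\sigma+\beta_d)}$. The construction stops at a radius larger than $R_0/32$. Hence
\[
R_0\le32\cdot16^NR_1\prod_{d=1}^N\Big(\frac{\mathcal M_{d-1}}{\mathcal M_d}\Big)^{\frac1{\sigma+\beta_d}}=CK^{\theta'},
\]
which proves \eqref{interior}.

\subsection{The estimate up to the boundary}
We first check that the previous argument tolerates a small Lipschitz perturbation of the coefficients. For $\delta$ small, we call \emph{$\delta$-solution} in a ball of radius $r$ a bounded weak solution of
\[
-\dv(\mathsf a\nabla u)=\mathsf c\,|u|^{p-1}u,\qquad|\mathsf a-\Id|+|\mathsf c-1|+r\big(|\nabla\mathsf a|+|\nabla\mathsf c|\big)\le\delta,
\]
where $\mathsf a$ is a symmetric matrix field. Such a function is in $C^1\cap W^{2,2}_{\rm loc}$. The notion is preserved by scaling and by restriction to smaller balls.

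Assume that $u$ vanishes on a hyperplane $\Gamma$. We define stability and index by means of the form $\int(\mathsf a\nabla\varphi\cdot\nabla\varphi-p\,\mathsf c|u|^{p-1}\varphi^2)$, restricted to compactly supported $H^1$ functions which vanish on $\Gamma$. The function $u\xi$ in Lemma \ref{lem: local} is admissible. So Lemmas \ref{lem: local} and \ref{lem: cover} hold with the same proofs, with $\dv(\mathsf a\nabla\,\cdot\,)$ in place of $\Delta$.

For a $\delta$-solution in $B_{32}$, keep the definitions of $e$, $M$, $\Lambda$, $P$, $T$, and let
\[
T^{\mathsf a}:=\nabla u\otimes(\mathsf a\nabla u)-\Big(\frac12\mathsf a\nabla u\cdot\nabla u-\frac{\mathsf c}{p+1}|u|^{p+1}\Big)\Id .
\]
Then $(\dv T^{\mathsf a})_i=-\frac12(\pa_i\mathsf a)\nabla u\cdot\nabla u+\frac{\pa_i\mathsf c}{p+1}|u|^{p+1}$. Thus \eqref{identities} is replaced by
\[
|T^{\mathsf a}-T|+|\dv T^{\mathsf a}|+|\dv(u\,\mathsf a\nabla u)-\Lambda|\le C\delta e .
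\]
Moreover, $\int\chi\dv(u\,\mathsf a\nabla u)=\frac12\int u^2\dv(\mathsf a\nabla\chi)$ for every test function $\chi$. The three parts of Proposition \ref{prop: growth} are affected as follows.
\begin{itemize}
\item[($a$)] The right hand side of \eqref{poho} acquires the term $C\delta\int_{B_r}e$. It can be absorbed, so ($a$) is unchanged.
\item[($b$)] The differential inequality for $\mathcal E$ acquires the error $C\delta M(1)$. So ($b$) holds with the factor $1-CM(R)^{-2/q}-C\delta$.
\item[($c$)] The statement holds provided that $\delta\le\delta(N,p,d,\beta,D)$. In the proof by contradiction we take $\delta_j\to0$, and we use $T^{\mathsf a}$ and $u\,\mathsf a\nabla u$ in place of $T$ and $u\nabla u$. All the new terms are $O(\delta_jM_j)$ in $L^1$. Hence \eqref{thin}, \eqref{near cone} and $\dv\mathbf P=0$ remain true. Proposition \ref{prop: thin} still applies, since it requires neither symmetry nor zero divergence.
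\end{itemize}
The argument of the previous subsection now gives $\delta=\delta(N,p,\theta)>0$ with the following property: every $\delta$-solution of index $k$ in $B_r(y)$ satisfies
\be\label{delta bound}
|u(y)|^{\frac{p-1}2}\le C(1+k)^\theta/r .
\ee

\begin{proof}[Conclusion of the proof of Theorem \ref{thm: bound}]
Let $r_0=r_0(\Omega,\delta)$ be small. At the points with $\dist(x,\pa\Omega)\ge r_0$ we use \eqref{interior}. For any other $x\in\Omega$, take Fermi coordinates $y=(y',y_N)$ centred at the boundary point closest to $x$. In these coordinates $y_N$ is the distance from $\pa\Omega$, and the Euclidean metric $g$ satisfies $g(0)=\Id$ and $g_{iN}=\delta_{iN}$. The function $u$ solves the equation above in $\{y_N>0\}$, with $\mathsf c=\sqrt{\det g}$ and $\mathsf a=\mathsf c\,g^{-1}$.

Extend $\mathsf a$ and $\mathsf c$ evenly, and $u$ oddly, across $\Gamma=\{y_N=0\}$. The extended coefficients are Lipschitz. Since $\mathsf a$ has no mixed entries, the extension of $u$ is a weak solution. If $r_0$ is small enough, it is a $\delta$-solution in the ball of radius $r_0$ centred at the image of $x$. On functions vanishing on $\Gamma$ the quadratic form is the direct sum of its restrictions to the two sides, so its index is at most $2m(u,\Omega)$. Now \eqref{global} follows from \eqref{delta bound}.
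\end{proof}

\end{document}
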